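\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks[4]
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\bf Integrable nonlocal complex mKdV equation: sharp regularity criteria for $n$-fold solutions and gauge equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give sharp regularity criteria, valid for every $n$, for the $n$-fold Darboux transformation (DT) of the nonlocal complex modified Korteweg-de Vries (mKdV) equation on a constant background. The $n$-soliton solutions with given wave numbers and phases are regular, uniformly in the remaining parameters, if and only if $2^n-1$ explicit trigonometric inequalities hold. If one inequality is reversed, some of these solutions blow up. For every $n\ge2$ this can happen although any $n-1$ of the solitons collide smoothly. For quasi-periodic solutions we find a matrix inequality which is sufficient for boundedness at all phases, and necessary when the frequencies are nonresonant. A one-to-one gauge equivalence carries both criteria to a spin-like model.
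\end{abstract}

\section{Introduction}
\qquad The complex mKdV equation $q_t+6\epsilon|q|^2q_x+q_{xxx}=0$, $\epsilon=\pm1$, is a reduction of the third flow of the AKNS hierarchy \cite{AKNS}. Another reduction, found by Ablowitz and Musslimani \cite{AM1,AM2}, is the nonlocal complex mKdV equation
\begin{equation}\label{mkdv}
q_t+6\epsilon qq^\sharp q_x+q_{xxx}=0,\qquad q^\sharp(x,t)=q^*(-x,-t),
\end{equation}
called mKdV$^\pm$ according to the sign of $\epsilon$. For local reductions, the denominator of a multi-soliton solution is kept away from zero by positivity (see \cite{SF} for a recent instance). The nonlocal reduction destroys this positivity, and exact solutions are often singular.

Ma, Shen and Zhu \cite{MSZ} gave the $n$-fold DT of Eq.\eqref{mkdv} and mapped the equation to a spin-like model. With $n=1$, a constant seed and a real spectral parameter, they obtained dark, W-type and M-type solitons and nonsingular periodic waves. They did not discuss regularity for $n\ge2$, and their explicit spin solutions are singular. Further solutions of Eq.\eqref{mkdv} were derived from the local equation in \cite{YY}. Inverse scattering with nonzero boundary conditions was developed for the complex and real nonlocal mKdV equations in \cite{Luo,ZY}. Nonsingularity conditions for one-soliton solutions of shifted nonlocal equations are given in \cite{GP1,GP2}.

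The same difficulty is met for the nonlocal nonlinear Schr\"odinger (NLS) equations. Dark and antidark solitons were studied in \cite{LX}, and determinant formulas of any order were derived in \cite{FLAM}. For the reverse-time NLS equation, a sufficient condition for nonsingular multi-solitons on zero background is given in \cite{THL}, and a condition on nonzero background is proposed in \cite{XW}. Blow-up of complex one- and two-soliton solutions of the KdV and mKdV equations is analyzed in \cite{BW,BVW,SYZ}. The gauge equivalence of Zakharov and Takhtajan \cite{ZT} has been adapted to nonlocal NLS and Hirota equations in \cite{MZ,GA,CCF}. We know of no necessary and sufficient regularity condition of arbitrary order for Eq.\eqref{mkdv}.

In this paper, we find such conditions for the $n$-fold versions of the solitons and periodic waves of \cite{MSZ}. The main result is Theorem 1, which treats the solitons. Theorem 2 treats the quasi-periodic solutions for both signs of $\epsilon$. Theorem 3 transfers these results to the spin-like model and yields globally smooth spin solutions of every order.

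\section{$n$-fold DT for the nonlocal complex mKdV equation}
In this section, we recall the DT and show that its singularities are exactly the zeros of one determinant.

The Lax pair is $\varphi_x=M\varphi$, $\varphi_t=N\varphi$, where
\begin{equation}\label{lax}
\begin{aligned}
&M=-i\lambda\sigma_3+Q,\qquad \sigma_3=\diag(1,-1),\qquad Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix},\\
&N=-4i\lambda^3\sigma_3+4\lambda^2Q-2i\lambda\sigma_3(Q^2-Q_x)+[Q_x,Q]-Q_{xx}+2Q^3 .
\end{aligned}
\end{equation}
Its compatibility condition is
\begin{equation}\label{akns}
q_t-6qrq_x+q_{xxx}=0,\qquad r_t-6qrr_x+r_{xxx}=0,
\end{equation}
which becomes Eq.\eqref{mkdv} when $r=-\epsilon q^\sharp$. Since Eq.\eqref{mkdv} is invariant under constant phase rotations, we take the constant seed in the form $q=\rho>0$. Then $N=(4\lambda^2-2\epsilon\rho^2)M$.

Let $a_1,\dots,a_n$ be distinct positive numbers, and let $\varphi_j$ solve the Lax pair at $\lambda_j=a_j$. Then
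\[
\varphi_{j+n}=K\varphi_j^\sharp,\qquad K=\begin{pmatrix}0&\epsilon\\1&0\end{pmatrix},
\]
solves it at $\lambda_{j+n}=-a_j$. Let $W$ be the $2n\times2n$ determinant whose $m$-th row is
\begin{equation}\label{row}
(\varphi_m^T,\ \lambda_m\varphi_m^T,\ \dots,\ \lambda_m^{n-1}\varphi_m^T).
\end{equation}
Let $P$ be the same determinant with the last entry of row $m$ replaced by the first component of $\lambda_m^n\varphi_m$. Where $W\neq0$, there is a unique matrix polynomial $T=\lambda^nI+T_1\lambda^{n-1}+\dots+T_n$ with $T(\lambda_m)\varphi_m=0$ for all $m$, and $\det T=\prod_m(\lambda-\lambda_m)$. The DT \cite{MS,MSZ} states that $\varphi\mapsto T\varphi$ takes \eqref{lax} to the Lax pair with potential $Q[n]=Q+i[\sigma_3,T_1]$, and that $r[n]=-\epsilon q[n]^\sharp$. Thus
\begin{equation}\label{qn}
q[n]=\rho-2iP/W
\end{equation}
solves Eq.\eqref{mkdv}.

The diagonal part of the coefficient of $\lambda^{n-1}$ in $T_x=M[n]T-TM$ gives
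\[
(T_1)_{11,x}=-(T_1)_{22,x}=\frac{qr-q[n]r[n]}{2i}.
\]
Differentiating $W$ column by column and using $T(\lambda_m)\varphi_m=0$, we get $W_x/W=i(T_1)_{11}-i(T_1)_{22}$. This yields the familiar identity
\begin{equation}\label{logW}
q[n]\,q[n]^\sharp=\rho^2+\epsilon(\ln W)_{xx}.
\end{equation}
In all cases below, $W$ is an entire function of $x$ which does not vanish identically for any $t$. Hence each real zero of $W$ is a double pole of \eqref{logW}, and it cannot be cancelled by $P$. We call $q[n]$ \emph{regular} if $W\ne0$ on $\R^2$, and \emph{singular} otherwise.

\section{Regular solitons of the nonlocal complex mKdV$^-$ equation}
In this section $\epsilon=-1$. We first reduce $W$ to a Cauchy-type determinant, and then determine the phases for which this determinant has no zeros.

Fix wave numbers $0<s_1<\dots<s_n$. For $\rho>s_n$ put
\[
a_j=\sqrt{\rho^2-s_j^2},\qquad k_j=\frac{s_j}{\rho+a_j},\qquad k_{j+n}=\frac1{k_j},\qquad
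\Theta_j=\Theta_{j+n}=s_j\big(x+(6\rho^2-4s_j^2)t\big),
\]
so that $0<k_1<\dots<k_n<1$. At $\lambda(k)=\rho(1-k^2)/(1+k^2)$, the matrix $M$ has the eigenvector $v(k)=(1+ik,\,k+i)^T$ with eigenvalue $2\rho k/(1+k^2)$. We take
\begin{equation}\label{eig}
\varphi_j=e^{\Theta_j}v(k_j)+\gamma_je^{-\Theta_j}v(-k_j),\qquad \gamma_j=(-1)^{j-1}e^{-d_j-i\psi_j}.
\end{equation}
Every $\gamma_j\ne0$ has this form, with $d_j\in\R$ and a \emph{phase} $\psi_j\in(-\pi,\pi]$. For $n=1$, \eqref{qn} is the family that contains the dark, W-type and M-type solitons of \cite{MSZ}.

Since $Kv(k)^*=-kv(-1/k)$ for real $k$, the vector $\varphi_{j+n}$ is a constant multiple of \eqref{eig} with $k_{j+n}$ and $\gamma_{j+n}=-1/\gamma_j^*$ in place of $k_j$ and $\gamma_j$. The components of $(1+k^2)^{n-1}\lambda(k)^lv(k)$, $0\le l<n$, are $2n$ polynomials of degree less than $2n$. They are linearly independent, because $\lambda(k)$ is even and $v(k),v(-k)$ are independent for $k\neq0$. So, up to a nonzero constant,
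\[
W=\det\big(e^{\Theta_m}k_m^{l-1}+\gamma_me^{-\Theta_m}(-k_m)^{l-1}\big)_{m,l=1}^{2n}.
\]
For distinct positive numbers $\kappa=(\kappa_1,\dots,\kappa_L)$ set $b_{jl}=|\kappa_j-\kappa_l|/(\kappa_j+\kappa_l)$ and
\begin{equation}\label{tau}
\tau_\kappa(w)=\det\Big(\delta_{jl}+\frac{2\kappa_jw_j}{\kappa_j+\kappa_l}\Big)
=\sum_{J\subset\{1,\dots,L\}}\ \prod_{\substack{j,l\in J\\ j<l}}b_{jl}^2\prod_{j\in J}w_j .
\end{equation}
Expanding $W$ by rows into Vandermonde determinants gives
\[
W=\mathrm{const}\cdot e^{-\sum_m\Theta_m}\,\tau_k(w),\qquad w_m=\frac{c_me^{2\Theta_m}}{\gamma_m},\qquad c_m=\prod_{l\ne m}\frac{k_l+k_m}{k_l-k_m},
\]
where $k=(k_1,\dots,k_{2n})$. For $j\le n$ we have $\sgn c_j=(-1)^{j-1}$ and $c_{j+n}=-c_j$. Therefore
\begin{equation}\label{w}
w_j=|c_j|e^{2\Theta_j+d_j+i\psi_j},\qquad w_{j+n}=|c_j|e^{2\Theta_j-d_j+i\psi_j}.
\end{equation}

Two definitions are needed for the result. Let $Z(\kappa)$ be the set of $\psi\in\R^L$ for which there is a harmonic function $\chi$ on $\mathrm{Re}\,z>0$ with
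\begin{equation}\label{Z}
|\chi(z)|<\frac\pi2\ \text{ for all }z,\qquad |\psi_j-\chi(\kappa_j)|<\frac\pi2\ \text{ for all }j.
\end{equation}
It is an open convex subset of $(-\pi,\pi)^L$, symmetric about $0$. For a nonempty set $J$ of indices let
\begin{equation}\label{Delta}
\Delta_J(\kappa;\psi)=\sum_{\sigma\in\{\pm1\}^J}b_\sigma\cos\Big(\frac12\sum_{j\in J}\sigma_j\psi_j\Big),\qquad
b_\sigma=\prod_{j<l,\ \sigma_j=\sigma_l}b_{jl}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} {\it For any $n$, any wave numbers $s$ and any phases $\psi$, the following are equivalent.
\begin{itemize}
\item[(a)] $q[n]$ is regular for all $\rho>s_n$ and $d\in\R^n$, and $|q[n]q[n]^\sharp-\rho^2|$ has a bound independent of $x,t,\rho,d$.
\item[(b)] $\psi\in Z(s)$.
\item[(c)] $\Delta_J(s;\psi)>0$ for every nonempty $J\subset\{1,\dots,n\}$.
\end{itemize}
In this case $q[n]$ is bounded on $\R^2$, uniformly in $d$ for each $\rho$.

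Suppose instead that all $|\psi_j|<\pi$ and some $\Delta_J(s;\psi)<0$. Then for every sufficiently large $\rho$ there is a $d$ for which $q[n]$ is singular. If $n=2$, $|\psi_j|<\pi$ and (c) fails, then the solution with $d=0$ is singular for every $\rho>s_2$.}

\medskip
Steps (i)--(v) of the proof concern $\tau_\kappa$ for arbitrary $\kappa$. Steps (vi)--(viii) return to Eq.\eqref{mkdv}.

\medskip\textbf{(i)} \emph{If $\psi\in Z(\kappa)$, $w_j\ne0$ and $\arg w_j=\psi_j$, then every term of the sum \eqref{tau} has modulus at most $C_0|\tau_\kappa(w)|$, where $C_0$ does not depend on the $|w_j|$.}

Take $\chi$ as in \eqref{Z} and a holomorphic $f$ with $\mathrm{Im}f=\chi$. Put $X_j=e^{f(\kappa_j)}$. Then $\delta=\min_j\mathrm{Re}(X_je^{-i\psi_j})>0$. Since $e^f$ has positive real part on the right half-plane, Pick's theorem \cite{Gar} says that the matrix $\big((X_j+X_l^*)/(\kappa_j+\kappa_l)\big)$ is positive semidefinite. Set
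\[
C=\Big(\frac1{\kappa_j+\kappa_l}\Big),\qquad D=\diag\Big(\frac1{2\kappa_jw_j}\Big),\qquad A=D+C,\qquad X=\diag(X_j).
\]
Then $\det A=\tau_\kappa(w)\det D$. The Pick matrix is $XC+CX^\dagger$, so
\[
XA+(XA)^\dagger\ge2\delta|D|.
\]
Hence $B=|D|^{-1/2}A|D|^{-1/2}$ is invertible and $\|B^{-1}\|\le\|X\|/\delta$. For $E=\diag(E_j)$ with $|E_j|\le1$ it follows that
\[
\Big|\frac{\det(ED+C)}{\det A}\Big|=\big|\det\big(I+(E-I)D|D|^{-1}B^{-1}\big)\big|\le\Big(1+\frac{2\|X\|}\delta\Big)^L=:C_0 .
\]
In the polynomial $\det(ED+C)/\det A$, the coefficient of $\prod_{j\notin J}E_j$ is the $J$-th term of \eqref{tau} divided by $\tau_\kappa(w)$. Cauchy's estimate proves the claim. Note that $C_0$ depends only on the numbers $X_j$ and $\psi_j$.

\medskip\textbf{(ii)} \emph{All $\Delta_J$ are positive on $Z(\kappa)$.}

Write $\kappa_J=(\kappa_j)_{j\in J}$. Comparing terms, with all indices in $J$, we find
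\begin{equation}\label{sym}
\tau_{\kappa_J}(w)\prod_{j<l}b_{jl}=\Big(\prod_ju_j\Big)\sum_\sigma b_\sigma\prod_ju_j^{\sigma_j}
\qquad\text{for}\qquad w_j=\frac{u_j^2}{\prod_{l\ne j}b_{jl}}.
\end{equation}
For $u_j=e^{i\psi_j/2}$ the sum is $\Delta_J$. If $\psi\in Z(\kappa)$, then $\psi_J\in Z(\kappa_J)$, and (i) gives $\Delta_J\ne0$. Since $Z(\kappa)$ is connected and $\Delta_J(\kappa;0)>0$, the claim follows.

\medskip\textbf{(iii)} \emph{At every boundary point of $Z(\kappa)$, some $\Delta_J$ vanishes.}

We use the duality that is classical in the Markov moment problem \cite{KN}. For $\mu\in\R^L$ put
\[
g_\mu(y)=\frac1\pi\sum_j\frac{\mu_j\kappa_j}{\kappa_j^2+y^2}.
\]
A bounded harmonic function is the Poisson integral of its boundary values, so $\sum_j\mu_j\chi(\kappa_j)=\int_\R\chi(iy)g_\mu(y)dy$. Thus
\begin{equation}\label{supp}
\sup_{\psi\in Z(\kappa)}\mu\cdot\psi=\frac\pi2\sum_j|\mu_j|+\frac\pi2\int_\R|g_\mu(y)|dy .
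\end{equation}
Let $\psi$ be a boundary point. By weak-$*$ compactness we can write $\psi_j=\chi(\kappa_j)+e_j$ with $|\chi|\le\pi/2$ and $|e_j|\le\pi/2$. By convexity there is a supporting vector, that is, a $\mu\ne0$ for which $\mu\cdot\psi$ equals \eqref{supp}. A nonzero $\mu$ is supporting exactly when
\begin{equation}\label{ext}
\chi(iy)=\frac\pi2\sgn g_\mu(y)\ \text{ a.e.},\qquad e_j=\frac\pi2\sgn\mu_j\ \text{ whenever }\mu_j\ne0 .
\end{equation}
Choose a supporting $\mu$ with minimal support $J$. Relabel so that $J=\{1,\dots,m\}$ and $\kappa_1<\dots<\kappa_m$. Partial fractions give a bijection between vectors $\mu\in\R^J$ and real polynomials $R$ of degree less than $m$, with
\[
g_\mu(y)=\frac{R(y^2)}{\prod_{j\in J}(\kappa_j^2+y^2)},\qquad \sgn\mu_j=(-1)^{j-1}\sgn R(-\kappa_j^2).
\]
Let $y_1<\dots<y_\nu$ be the positive points at which $g_\mu$ changes sign. As $\Delta_J$ is even, we may reverse the signs of $\psi,\chi,e,\mu$ together and assume that
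\[
R(Y)=R_1(Y)\prod_{\alpha=1}^\nu(y_\alpha^2-Y),\qquad R_1\ge0\ \text{ on }(0,\infty).
\]

Suppose that $\nu<m-1$. If some $R_1(-\kappa_j^2)$ is negative, replace $R_1$ by $R_1+\eta$. Otherwise replace it by $R_1+\eta Y$. Increase $\eta$ from $0$ until the first of the values at the points $-\kappa_j^2$ vanishes. The new $R$ is nonzero and has degree less than $m$. The new $\mu$ still satisfies \eqref{ext} and has smaller support, a contradiction.

Hence $\nu=m-1$, $R_1$ is a positive constant, and $\sgn\mu_j=(-1)^{j-1}$. Evaluating the Poisson integral of \eqref{ext}, we obtain
\[
\psi_j=\frac\pi2+2\sum_{\alpha=1}^{m-1}(-1)^\alpha\arctan\frac{\kappa_j}{y_\alpha}+(-1)^{j-1}\frac\pi2,\qquad j\in J.
\]
With $p(z)=\prod_\alpha\big(y_\alpha-(-1)^\alpha iz\big)$ and $u_j=e^{i\psi_j/2}$, this implies
\[
u_jp(\kappa_j)+(-1)^{j-1}u_j^{-1}p(-\kappa_j)=0,\qquad j\in J.
\]
Since $\deg p=m-1$, the determinant
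\begin{equation}\label{det}
\det\big(u_j\kappa_j^{l-1}+(-1)^{j-1}u_j^{-1}(-\kappa_j)^{l-1}\big)_{j,l=1}^m=\Delta_J\prod_{j<l}(\kappa_j+\kappa_l)
\end{equation}
vanishes. The identity \eqref{det} is the Vandermonde expansion, in which $\sigma_l\kappa_l-\sigma_j\kappa_j$ has the sign $\sigma_l$ for $j<l$. So $\Delta_J=0$.

\medskip\textbf{(iv)} \emph{If $\psi\in(-\pi,\pi]^L$ and all $\Delta_J>0$, then $\psi\in Z(\kappa)$.}

The inequalities $\Delta_{\{j\}}=2\cos(\psi_j/2)>0$ give $|\psi_j|<\pi$, which settles $L=1$. For $L>1$, induction provides a function $\chi$ for $\psi_1,\dots,\psi_{L-1}$. Then $\psi^0=(\psi_1,\dots,\psi_{L-1},\chi(\kappa_L))$ lies in $Z(\kappa)$. On the segment from $\psi^0$ to $\psi$ only the last coordinate changes. For $L\in J$, the quotient $\Delta_J/\cos(\psi_L/2)$ is affine in $\tan(\psi_L/2)$ and is positive at both ends. So all $\Delta_J$ are positive on the segment. By (iii) the segment misses the boundary of $Z(\kappa)$, and hence $\psi\in Z(\kappa)$.

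Together with (ii), this proves that (b) and (c) are equivalent.

\medskip\textbf{(v)} \emph{If $\psi\in(-\pi,\pi)^L$ and some $\Delta_J<0$, there is a closed curve in $\R^L$ on which $h\mapsto\tau_\kappa\big((e^{h_j+i\psi_j})_j\big)$ has no zero and has a nonzero winding number.}

We may assume that $J$ contains all indices, since the other $h_j$ can be fixed near $-\infty$. On the cube $[-1,1]^L$ define
\[
F(\xi)=\sum_\sigma b_\sigma e^{i\sigma\cdot\psi/2}\prod_j(1+\sigma_j\xi_j).
\]
Then $F(-\xi)=F(\xi)^*$ and $F(0)=\Delta_J<0$, and $F$ has argument $\sigma\cdot\psi/2$ at the vertex $\sigma$. As $F$ is affine in each variable, from a point where $F\ne0$ we can move any one coordinate to $1$ or to $-1$ without meeting a zero. This gives a zero-free path from $0$ to some vertex $\sigma$. Along it $\arg F$ changes by $\sigma\cdot\psi/2+\nu\pi$, with $\nu$ odd. The reflected path, run from $-\sigma$ to $0$, contributes the same amount.

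We close the curve by going from $\sigma$ to $-\sigma$ along edges, reversing each coordinate once. On the $j$-th edge, $F$ runs through a segment whose ends differ in argument by $-\sigma_j\psi_j\in(-\pi,\pi)$. So the edges contribute $-\sigma\cdot\psi$, and the winding number is $\nu\ne0$.

A slight contraction moves the curve into the open cube. There, by \eqref{sym} with $u_j^2=e^{i\psi_j}(1+\xi_j)/(1-\xi_j)$, the functions $F$ and $\tau_\kappa$ differ by a nonzero factor of constant argument. This proves the claim.

\medskip\textbf{(vi)} \emph{Condition (b) implies (a) and the boundedness of $q[n]$.}

The map $z\mapsto2\rho z/(1+z^2)$ sends the right half-plane into itself, and it sends both $k_j$ and $k_{j+n}$ to $s_j$. Take $f$ as in (i) for $\kappa=s$ and compose it with this map. This shows that $(\psi,\psi)\in Z(k)$, with numbers $X_j$ independent of $\rho$. By \eqref{w}, step (i) applies to $\tau_k(w)$ with $C_0$ independent of $x,t,\rho,d$. In particular $W\ne0$.

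Differentiation in $x$ multiplies each term of $\tau_k$ by a number in $[0,4ns_n]$. Hence $(\ln W)_{xx}=(\ln\tau_k)_{xx}$ is uniformly bounded, and \eqref{logW} gives (a). Finally, expansion of $P$ by rows writes $P/W$ as a linear combination of the bounded quotients $\prod_{m\in J}w_m/\tau_k$, $J\subset\{1,\dots,2n\}$. The coefficients depend only on $\rho$ and $s$, so $q[n]$ is bounded uniformly in $d$.

\medskip\textbf{(vii)} \emph{A negative $\Delta_J$ produces singular solutions, and (a) implies (c).}

Given $x_0$, $t_0$ and $h\in\R^n$, choose $d_j=h_j-\ln|c_j|-2\Theta_j(x_0,t_0)$. At the point $(x_0+y,t_0)$ we then have $w_j=e^{2s_jy+h_j+i\psi_j}$, while $w_{j+n}\to0$ as $x_0\to-\infty$. So
\begin{equation}\label{lim}
\tau_k(w)\longrightarrow\tau_{k'}\big((e^{2s_jy+h_j+i\psi_j})_{j\le n}\big),\qquad k'=(k_1,\dots,k_n),
\end{equation}
locally uniformly in $(y,h)$, together with the $y$-derivatives.

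Suppose that all $|\psi_j|<\pi$ and $\Delta_J(k';\psi)<0$. For $y=0$ and $x_0$ sufficiently negative, the left side of \eqref{lim} has a nonzero winding number on the curve from (v). Since $\R^n$ is simply connected, it vanishes for some $h$. The corresponding $q[n]$ is singular. Now $2\rho k_j\to s_j$ as $\rho\to\infty$, and the $b_{jl}$ depend only on ratios. Therefore $\Delta_J(k';\psi)\to\Delta_J(s;\psi)$, which proves the assertion for large $\rho$.

Next assume (a). Then $|\tau\tau_{yy}-\tau_y^2|\le c|\tau|^2$ for $\tau=\tau_k$, with a fixed $c$. Let successively $x_0\to-\infty$, $\rho\to\infty$, and $h_j\to-\infty$ for $j\notin J$. The inequality passes to
\[
y\mapsto\tau_{s_J}\big((e^{2s_jy+h_j+i\psi_j})_{j\in J}\big).
\]
This function is entire and not identically zero, so the inequality forbids real zeros. This holds for every $J$ and $h$. By \eqref{sym} no $\Delta_J(s;\psi)$ is zero, and in particular all $|\psi_j|<\pi$. By (v) none is negative. Thus (c) holds.

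\medskip\textbf{(viii)} \emph{The case $d=0$.}

We can write $\tau_k=\det(I+\diag(w)\hat C)$ with $\hat C_{ml}=2\sqrt{k_mk_l}/(k_m+k_l)$. This matrix has the block form $\left(\begin{smallmatrix}C_1&C_2\\C_2&C_1\end{smallmatrix}\right)$, where
\[
(C_1\pm C_2)_{jl}=\frac{2\sqrt{k_jk_l}\,(1\pm k_j)(1\pm k_l)}{(k_j+k_l)(1+k_jk_l)}
=\frac{2\sqrt{s_js_l}}{s_j+s_l}\sqrt{\Big(1\pm\frac{s_j}\rho\Big)\Big(1\pm\frac{s_l}\rho\Big)} .
\]
For $d=0$ we have $w_{j+n}=w_j$, and so
\[
\tau_k(w)=\tau_s\big(((1+s_j/\rho)w_j)_j\big)\ \tau_s\big(((1-s_j/\rho)w_j)_j\big).
\]
If $n=2$, then $(\Theta_1,\Theta_2)$ takes every value in $\R^2$. If also $|\psi_j|<\pi$ and $\Delta_{\{1,2\}}\le0$, then \eqref{sym} or (v) gives a zero of the first factor. This completes the proof of Theorem 1.\hfill$\square$

\medskip
Let us list some consequences. We assume $|\psi_j|<\pi$ and put $z_j=\tan(\psi_j/2)$.

\noindent$\bullet$ If $\max_j\psi_j-\min_j\psi_j<\pi$, a constant $\chi$ satisfies \eqref{Z}. Any number of such solitons form a smooth bounded solution, whatever $s$, $\rho$ and $d$ may be.

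\noindent$\bullet$ By \eqref{det}, the conditions for two indices $j<l$ and for three indices $j<l<m$ read
\begin{gather*}
s_l+s_jz_jz_l>0,\\
s_l(s_m^2-s_j^2)+s_j(s_m^2-s_l^2)z_jz_l+s_m(s_l^2-s_j^2)z_lz_m>0 .
\end{gather*}
For $s=(1,2,4)$ and $z=(c,-c,c)$, the pairs require $c^2<2$ and the triple requires $c^2<5/4$. So for $c^2=3/2$ any two of these solitons collide smoothly, but the three together blow up for suitable $\rho$ and $d$.

\noindent$\bullet$ Such an obstruction exists for every $n\ge2$ and every $s$. In (iii) take $\kappa=s$ and $R=\prod_{\alpha=1}^{n-1}(y_\alpha^2-Y)$, and define a boundary point $\psi$ by \eqref{ext}. For any supporting vector at $\psi$, the function $g_\mu$ has $n-1$ positive sign changes, so $\mu$ has full support. Hence $\psi_J\in Z(s_J)$ for every proper subset $J$, and only $\Delta_{\{1,\dots,n\}}$ vanishes. Divided by $\prod_j\cos(\psi_j/2)$, this function is nonconstant and affine in each $z_j$. It is therefore harmonic and takes negative values arbitrarily near $\psi$. At these phases any $n-1$ of the solitons satisfy (a), while all $n$ together blow up for suitable $\rho$ and $d$.

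We remark that the proof also applies to the complex $n$-soliton solutions $u=2(\ln\tau_s)_{xx}$ of the KdV equation, with $w_j=e^{2s_jx-8s_j^3t+h_j+i\psi_j}$. They are bounded uniformly in the real positions $h$ if and only if (c) holds.

\section{Quasi-periodic solutions of the nonlocal complex mKdV$^\pm$ equations}
In this section, we treat the $n$-fold versions of the periodic waves of \cite{MSZ}. The background $\rho$ is now fixed. We take $a_j>0$ if $\epsilon=1$, and $a_j>\rho$ if $\epsilon=-1$. Put
\[
\ell_j=\sqrt{a_j^2+\epsilon\rho^2},\qquad\theta_j=\ell_j\big(x+(4\ell_j^2-6\epsilon\rho^2)t\big),\qquad v_j^\pm=\big(\rho,\ i(a_j\pm\ell_j)\big)^T .
\]
The eigenfunctions are
\[
\varphi_m=e^{i\theta_m}v_m^++\gamma_me^{-i\theta_m}v_m^-,\qquad m=1,\dots,2n,
\]
where $\gamma_j\ne0$, $\gamma_{j+n}=\gamma_j^*$, $\ell_{j+n}=\ell_j$, $\theta_{j+n}=\theta_j$ and $v_{j+n}^\pm=K(v_j^\pm)^*$. Let $V_\pm$ be the constant matrices with rows \eqref{row} in which $v_m^\pm$ replaces $\varphi_m$. Then
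\begin{equation}\label{Wper}
W=\det(EV_++\Gamma E^{-1}V_-),\qquad E=\diag(e^{i\theta_m}),\qquad\Gamma=\diag(\gamma_m).
\end{equation}
We call the $\ell_j$ \emph{nonresonant} if no nonzero $\nu\in\mathbb Z^n$ satisfies $\sum\nu_j\ell_j=\sum\nu_j\ell_j^3=0$. This always holds for $n\le2$, and it holds for almost all $a_j$ in general.

\medskip\noindent\textbf{Theorem 2.} {\it Fix $\rho$, $a_j$ and $|\gamma_j|$. Suppose that there is a real diagonal matrix $\Lambda$ with
\begin{equation}\label{lmi}
V_+^\dagger\Lambda V_+-V_-^\dagger\Lambda|\Gamma|^2V_->0 .
\end{equation}
Then $q[n]$ is regular, bounded and quasi-periodic for all values of $\arg\gamma_j$. If there is no such $\Lambda$ and the $\ell_j$ are nonresonant, then $q[n]$ is unbounded for some values of $\arg\gamma_j$.}

\medskip
Diagonal multipliers are a standard sufficient test for invertibility in control theory \cite{Doyle}. For general matrices the test is not necessary. Here it is necessary because the rows of $V_\pm$ evaluate polynomials at real points.

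To see this, put $\zeta_m^\pm=(\lambda_m\pm\ell_m)/\rho$ and $\lambda(\zeta)=\rho(\zeta-\epsilon/\zeta)/2$. The numbers $\zeta_m^\pm$ are real and nonzero, $\lambda(\zeta_m^\pm)=\lambda_m$, and $v_m^\pm$ is a nonzero multiple of $(1,i\zeta_m^\pm)^T$. For $u\in\mathbb C^{2n}$, the entry $(V_\pm u)_m$ is therefore a fixed nonzero multiple of $p_u(\zeta_m^\pm)$, where
\[
p_u(\zeta)=\zeta^{n-1}\sum_{l=0}^{n-1}\lambda(\zeta)^l\,(u_{2l+1}+i\zeta u_{2l+2}).
\]
The map $u\mapsto p_u$ is injective, because $\zeta$ and $-\epsilon/\zeta$ give the same $\lambda$. So it is onto the polynomials of degree less than $2n$. The $\zeta_m^+$ are distinct, and hence $\det V_+\ne0$. Define the Hermitian forms
\[
H_m(u)=|(V_+u)_m|^2-|\gamma_m|^2|(V_-u)_m|^2 .
\]

\noindent\textbf{Case 1.} Inequality \eqref{lmi} has a solution, so that $\sum_m\Lambda_{mm}H_m$ is positive definite. A null vector $u$ of the matrix in \eqref{Wper} satisfies $H_m(u)=0$ for all $m$, and thus $u=0$. Hence $W$ has no zero on the compact torus of the variables $\theta_j$ and $\arg\gamma_j$. Then \eqref{qn} is a smooth function on this torus, which proves the first assertion.

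\noindent\textbf{Case 2.} Inequality \eqref{lmi} has no solution. Then the real span of the $H_m$ misses the open cone of positive definite forms. Separation gives a nonzero positive semidefinite matrix $\sum_\alpha u^{(\alpha)}u^{(\alpha)\dagger}$ with $\sum_\alpha H_m(u^{(\alpha)})=0$ for all $m$. On the real line, $\sum_\alpha|p_{u^{(\alpha)}}(\zeta)|^2$ is a nonzero nonnegative polynomial of degree at most $4n-2$. By pairing its conjugate roots, we can write it as $|p_u(\zeta)|^2$ with a single $u\ne0$. This $u$ satisfies $H_m(u)=0$ for all $m$. So there are unimodular numbers $\omega_m$ with
\[
(V_+u)_m+|\gamma_m|\omega_m(V_-u)_m=0 .
\]
Choose real $\beta_j$ and $\theta_j^0$ with $\omega_j=e^{i(\beta_j-2\theta_j^0)}$ and $\omega_{j+n}=e^{-i(\beta_j+2\theta_j^0)}$, and take $\arg\gamma_j=\beta_j$. Then $W$, regarded as a function of $\theta$ on the $n$-torus, vanishes at $\theta^0$.

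Suppose that this $q[n]$ is bounded. By \eqref{logW},
\[
|W\partial^2W-(\partial W)^2|\le c|W|^2,\qquad\partial=\sum_j\ell_j\partial_{\theta_j},
\]
at all points $\theta(x,t)$. By nonresonance and Kronecker's theorem these points are dense, so the inequality holds on the whole torus. The entire function $y\mapsto W(\theta^0+y\ell)$ is not identically zero, since its highest frequency has a coefficient of modulus $|\det V_+|$. It vanishes at $y=0$, which contradicts the inequality. This proves Theorem 2.\hfill$\square$

\medskip
Since $V_+$ is invertible, $\Lambda=I$ solves \eqref{lmi} when the $|\gamma_j|$ are small. Thus bounded quasi-periodic solutions exist for every $n$ and both signs of $\epsilon$. For $n=1$,
\[
W=-2\epsilon\big(a(a+\ell)e^{2i\theta}+a(a-\ell)|\gamma|^2e^{-2i\theta}-2\epsilon\rho^2\,\mathrm{Re}\,\gamma\big).
\]
The criterion then becomes $a+\ell\ne(a-\ell)|\gamma|^2$ and $a\big|a+\ell+(a-\ell)|\gamma|^2\big|>2\rho^2|\gamma|$. These are the conditions of \cite{MSZ}, imposed for all $\arg\gamma$.

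\section{Gauge equivalence of the nonlocal complex mKdV$^\pm$ equations}
In this section, we show that the gauge transformation is one-to-one on globally smooth solutions, and then construct regular spin solutions. The argument is that of \cite{ZT}, with attention to the nonlocal symmetry (compare \cite{CCF} for the reverse-space reduction). The passage from $q$ to $S$ is due to \cite{MSZ}, where $-iS$ is used in place of $S$ when $\epsilon=-1$.

For a smooth solution of \eqref{akns} on $\R^2$, define $G$ and $S$ by
\begin{equation}\label{G}
G_x=QG,\qquad G_t=N|_{\lambda=0}\,G,\qquad G(0,0)=I,\qquad S=G^{-1}\sigma_3G .
\end{equation}
The spin-like model is
\begin{equation}\label{spin}
S_t+S_{xxx}+\frac32(SS_x^2)_x=0,\qquad S^2=I .
\end{equation}
We write $S^\ddagger(x,t)=S^\dagger(-x,-t)$ and $\Sigma=\diag(1,-\epsilon)$.

\medskip\noindent\textbf{Theorem 3.} {\it The map $q\mapsto S$ is a bijection from the smooth solutions of Eq.\eqref{mkdv} on $\R^2$ onto the smooth solutions of Eq.\eqref{spin} on $\R^2$ with $S(0,0)=\sigma_3$ and $S^\ddagger=\Sigma S\Sigma$. Moreover, $S_x^2=4\epsilon qq^\sharp I$.}

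\medskip
Let $G$ be any smooth matrix with $\det G=1$ for which $Q=G_xG^{-1}$ is off-diagonal. Put $V=G_tG^{-1}$ and $S=G^{-1}\sigma_3G$. Differentiation gives
\begin{gather*}
S_t=G^{-1}[\sigma_3,V]G,\qquad S_x=2G^{-1}\sigma_3QG,\qquad S_x^2=-4qrI,\\
S_{xx}+\tfrac32SS_x^2=2G^{-1}\sigma_3(Q_x-Q^2)G,\qquad
\big(S_{xx}+\tfrac32SS_x^2\big)_x=2G^{-1}\sigma_3(Q_{xx}-2Q^3)G .
\end{gather*}
So \eqref{spin} holds exactly when the off-diagonal part of $V$ is $2Q^3-Q_{xx}$. This is the case for \eqref{G}.

Conversely, let $S$ solve \eqref{spin} with $S(0,0)=\sigma_3$. Its two eigenline bundles over $\R^2$ are trivial, so $S=G^{-1}\sigma_3G$ with a smooth $G$, $\det G=1$ and $G(0,0)=I$. A left factor $e^{f(x,t)\sigma_3}$ with $f(0,t)=0$ makes $G_xG^{-1}$ off-diagonal. The diagonal part of the identity $Q_t-V_x+[Q,V]=0$ then shows that $V=N|_{\lambda=0}+c(t)\sigma_3$. The left factor $\exp(-\sigma_3\int_0^tc)$ removes $c$. Now \eqref{G} holds, and its compatibility condition is \eqref{akns}. Two matrices $G$ that satisfy \eqref{G} with the same $S$ differ by a diagonal left factor. By the diagonal parts of \eqref{G} this factor is constant, and so it is $I$. Hence $Q\mapsto S$ is a bijection for the unreduced system.

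The reduction $r=-\epsilon q^\sharp$ means that $Q=\Sigma Q^\ddagger\Sigma$. If $(Q,G,S)$ satisfies \eqref{G}, then so does $(\Sigma Q^\ddagger\Sigma,\ \Sigma(G^\ddagger)^{-1}\Sigma,\ \Sigma S^\ddagger\Sigma)$. By bijectivity, the reduction holds if and only if $S=\Sigma S^\ddagger\Sigma$. This proves Theorem 3.\hfill$\square$

\medskip
Next, let $Q_0$ be the potential of the seed $q=\rho$. Since $\det T_n=\prod_m\lambda_m\ne0$, the DT at $\lambda=0$ gives the explicit spin solution
\[
S[n]=G^{-1}\sigma_3G,\qquad G=T_n(x,t)\,e^{(x-2\epsilon\rho^2t)Q_0}\,G_0,
\]
where $G_0$ is a constant invertible matrix. By \eqref{logW},
\[
S[n]_x^2=4\big(\epsilon\rho^2+(\ln W)_{xx}\big)I .
\]
Thus $S[n]$ is smooth on $\R^2$ if and only if $q[n]$ is regular. In that case the choice $G_0=T_n(0,0)^{-1}$ gives the solution in Theorem 3. In particular, the spin solitons are all smooth, with $S[n]_x^2+4\rho^2I$ bounded uniformly in $x,t,\rho,d$, if and only if all $\Delta_J(s;\psi)>0$. Likewise, for nonresonant $\ell_j$, the spin solutions built from Section 4 are smooth with bounded $S[n]_x^2$ for all $\arg\gamma_j$ if and only if \eqref{lmi} is solvable.

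\section{Conclusions}
In this paper, we have extended the nonsingular one-fold solutions of \cite{MSZ} to every order, under sharp conditions. For solitons, the admissible phases form a convex set, described both by bounded harmonic functions and by the inequalities $\Delta_J>0$. Regularity of an $n$-soliton collision cannot be decided from collisions of fewer solitons. For quasi-periodic solutions the criterion is the matrix inequality \eqref{lmi}. Both criteria hold for the gauge equivalent spin-like model.

The criteria concern real spectral parameters and whole families of solutions, so a particular member of a family that fails them may still be regular. For solitons with $n\ge3$, $|\psi_j|<\pi$ and one fixed $\rho$, regularity for all $d$ follows from the inequalities $\Delta_J(s;\psi)>0$ and implies the inequalities $\Delta_J(k';\psi)\ge0$. These two bounds meet as $\rho\to\infty$. The exact threshold at finite $\rho$ remains open.

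\end{document}
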